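\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\relrk}{\operatorname{relrk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lbIPS}{\ensuremath{\mathrm{IPS}_{\mathrm{LIN}'}}}
\newcommand{\hard}{\sum_{i,j,k,\ell\in[n]} z_{ijk\ell}x_ix_jx_kx_\ell-\beta}

\title{A Short Proof of Hardness for Low-Depth\\ Multilinear Algebraic Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Govindasamy, Hakoniemi
and Tzameret (FOCS'22) that, in characteristic zero, the equation $\hard=0$ has
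no polynomial-size multilinear IPS refutations of constant depth. The size bound
and the range of depths are those of the original theorem.

The main observation is that setting every $x_i$ to $1/2$ turns a coefficient
matrix of the refutation into a nonzero multiple of the Gram matrix of distinct
monomials, which has full rank. This replaces the degree lower bound, the
auxiliary knapsack instance and the induction on leading monomials in the earlier
proof. We also prove the required rank upper bound of Limaye, Srinivasan and
Tavenas (FOCS'21) in about a page, working directly with the given circuit.
\end{abstract}

\section{Introduction}

Proof complexity asks how long a certificate of unsatisfiability has to be. When
certificates are written as algebraic circuits, one can hope to answer this with
circuit lower bounds. The difficulty is that we do not get to choose the hard
polynomial: it must be found inside every certificate of a given easy instance.
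This paper shows that, for one of the basic constant-depth lower bounds in the
area, finding it takes only a few lines.

\subsection{Algebraic Proof Systems}

A Nullstellensatz refutation \cite{BIKPP96} shows that a polynomial $F$ in
variables $v_1,\dots,v_N$ has no Boolean root by exhibiting an identity
\begin{equation}\label{eq:NS}
 f\cdot F+\sum_i h_i\cdot(v_i^2-v_i)=1 .
\end{equation}
The Ideal Proof System (IPS) of Grochow and Pitassi \cite{GP18} measures such a
certificate by its algebraic circuit size. Forbes, Shpilka, Tzameret and
Wigderson \cite{FSTW21} introduced the \emph{functional method} for proving IPS
lower bounds: by \eqref{eq:NS}, $f$ agrees with $1/F$ on the Boolean cube, so it
is enough to show that polynomials with this property are hard to compute. We
consider refutations in which $f$ is multilinear. The gates of the circuit may
compute arbitrary polynomials.

\subsection{State of the Art in Constant-Depth IPS Lower Bounds}

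Limaye, Srinivasan and Tavenas \cite{LST21} proved super-polynomial lower bounds
for constant-depth algebraic circuits. Andrews and Forbes \cite{AF22} derived
constant-depth IPS lower bounds from them, for instances that are themselves hard
to compute in constant depth. Govindasamy, Hakoniemi and Tzameret \cite{GHT22}
then obtained a lower bound against multilinear refutations for an instance with
small depth-2 circuits. That is the theorem we reprove.

Their argument restricts the instance to a knapsack polynomial built from a
balanced word. It locates leading monomials in the inverse of this polynomial by
an induction over partial assignments, using a degree lower bound from
\cite{FSTW21}. It then converts the circuit into a set-multilinear formula and
applies a rank bound from \cite{LST21}. Knapsack polynomials of this kind are also
used in the extensions to small individual degree by Hakoniemi, Limaye and
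Tzameret \cite{HLT24}, and to positive characteristic by Behera, Limaye,
Ramanathan and Srinivasan \cite{BLRS25} and by Elbaz, Govindasamy, Lu and
Tzameret \cite{EGLT25}.

The work closest to our starting point is that of Behera, Hansen, Limaye and
Srinivasan \cite[Appendix A]{BHLS26}. They use the explicit inverse of subset sum
from \cite[Proposition B.1]{FSTW21} to find the clique polynomial in the
multilinear inverse of $\sum_{i<j}z_{ij}x_ix_j-\beta$, and conclude that
polynomial-size multilinear refutations would imply $\mathsf{VP}=\mathsf{VNP}$.
We start from the same formula. To reach a constant-depth bound from an embedding
of that kind, one would extract homogeneous components, reduce from iterated
matrix multiplication and invoke the main theorem of \cite{LST21}. We instead read
a full-rank matrix directly off the formula.

\subsection{Our Results}

We give a new proof of the following theorem.

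\begin{theorem}[\cite{GHT22}; informal, see Theorem~\ref{thm:main}]
In characteristic zero, constant-depth multilinear IPS refutations of $\hard=0$,
where $\beta\notin\{0,\dots,n^4\}$, have size super-polynomial in $n$.
\end{theorem}

\paragraph{Significance of the Result and Context.}
The contribution is the proof. It relies on no earlier lower bound and uses only
linear algebra, the identity $\exp\log(1+y)=1+y$, and the irrationality of
$\sqrt2$. The part specific to proof complexity consists of
Lemmas~\ref{lem:inverse} and~\ref{lem:full}, neither of which needs an induction.
For product-depth $\Delta$ we obtain size
$n^{\Omega((\log n)^{1/(4^\Delta-1)}/\Delta)}$, as does the calculation in
\cite{GHT22}.

\subsection{Proof Technique}

We compare two estimates for the rank of one coefficient matrix.

\emph{The rank is full.} In the multilinear inverse of the instance, the
coefficient of a product of $r$ distinct $z$-variables is a nonzero constant,
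depending only on $r$ and $\beta$, times the product of all the $x$-variables that
they mention. Put $x_i=1/2$ for all $i$. If a row monomial mentions the set $U$ and
a column monomial mentions the set $U'$, the corresponding entry becomes a fixed
multiple of $2^{-|U\cup U'|}$. This is the inner product of $\prod_{i\in U}x_i$ and
$\prod_{i\in U'}x_i$ under the uniform distribution on the cube. We arrange that
rows and columns run through the same family of distinct sets, so the matrix of
these inner products is positive definite.

\emph{Small shallow circuits have low rank.} Here the ideas are those of
\cite{LST21}, building on the partial derivative method of Nisan and Wigderson
\cite{NW97}. From \cite{LST21} we take relative rank, the two overlapping systems
of intervals with lengths in ratio about $\sqrt2$ (also used in \cite{GHT22}), and
the case distinction between one large factor and many small ones. We shorten the
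argument by writing each product gate as the exponential of a sum of logarithms.
One lemma on univariate power series then handles both operations, and no
homogeneous circuit, set-multilinear circuit or formula is ever constructed. This
way of writing a product is the generating-function form of Newton's identities,
which underlie the homogenization in \cite{SW01,LST21}. See Forbes \cite{For24} for
a related expansion over set partitions, and Amireddy, Garg, Kayal, Saha and
Thankey \cite{AGKST23} for a different way of avoiding set-multilinearization.

\section{Preliminaries}

Throughout, $\F$ is a field of characteristic zero and $[n]=\{1,\dots,n\}$.
Logarithms of numbers are to base $2$. Applied to power series, $\log$ and $\exp$
denote the usual formal series.

\subsection{Polynomials and Algebraic Circuits}

A polynomial is \emph{multilinear} if it has degree at most one in each variable.
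Each function on the Boolean cube is represented by exactly one multilinear
polynomial. For a set $U$ of indices we write $x^U=\prod_{i\in U}x_i$.

An \emph{algebraic circuit} is a directed acyclic graph with one output. Its inputs
are variables or field elements, its sum gates compute linear combinations, and its
product gates compute products. Fan-in is unbounded. The \emph{size} is the number
of nodes. The \emph{product-depth} of a node is the largest number of product gates
on a path ending at it, and that of the circuit is the product-depth of its output.
Substituting constants or variables for variables increases neither measure.

\subsection{Strong Algebraic Proof Systems}

We need the definition only for a single axiom.

\begin{definition}[\cite{GP18,FSTW21,GHT22}]
Let $F$ be a polynomial in $\bar v=(v_1,\dots,v_N)$. An \emph{IPS refutation} of
$F=0$ is a circuit computing a polynomial $C(\bar v,y,w_1,\dots,w_N)$ such that
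\[
 C(\bar v,0,\bar 0)=0
 \qquad\text{and}\qquad
 C(\bar v,F,v_1^2-v_1,\dots,v_N^2-v_N)=1 .
\]
It is a \emph{multilinear \lbIPS\ refutation} if $C$ has degree at most one in $y$
and $C(\bar v,y,\bar 0)$ is multilinear.
\end{definition}

\subsection{Set-Multilinear Monomials over Blocks}\label{sec:blocks}

Let $p\ge4$ be an integer, and put $q=\lfloor\sqrt2\,p\rfloor$ and $d=p+q$, so that
$p<q<2p$. Cut $[pq]$ into $q$ intervals of length $p$, the \emph{short blocks}. Cut
it a second time into $p$ intervals of length $q$, the \emph{long blocks}. Let $\cB$
be the set of all $d$ blocks. To each block $B$ we attach $2^{|B|}$ variables
$u_\tau$, one for each string $\tau\colon B\to\bits$.

For $I\subseteq\cB$, a monomial is \emph{set-multilinear over $I$} if it is a product
of exactly one variable from each block in $I$. For a formal power series $g$ in the
variables $u_\tau$, let $g_I$ be the sum of its terms that are set-multilinear over
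$I$.

\subsection{Relative Rank}

Suppose $I$ consists of $a$ short and $b$ long blocks. Arrange the coefficients of
$g_I$ in a $2^{ap}\times2^{bq}$ matrix $M_I(g)$, where the row records the variables
chosen from the short blocks and the column those chosen from the long blocks. Define
\[
 \relrk_I(g)=\frac{\rank M_I(g)}{2^{(ap+bq)/2}} .
\]

\begin{lemma}[cf.\ \cite{LST21}]\label{lem:relrk}
Relative rank has the following properties.
\begin{enumerate}
\item[(i)] $\relrk_I(\lambda g+\lambda'g')\le\relrk_I(g)+\relrk_I(g')$ for
 $\lambda,\lambda'\in\F$.
\item[(ii)] If $I_1,\dots,I_r$ partition $I$, then
 $\relrk_I(g_{I_1}\cdots g_{I_r})=\prod_j\relrk_{I_j}(g)$.
\item[(iii)] $\relrk_I(g)\le1$. If $1\le|I|\le\sqrt{p/5}$, then
 $\relrk_I(g)\le2^{-p/(4|I|)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rank is subadditive, and it is multiplicative under Kronecker products. This gives
(i) and (ii). Rank is at most the smaller dimension, so
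$\relrk_I(g)\le2^{-|ap-bq|/2}\le1$. Let $m=a+b$ satisfy $1\le m\le\sqrt{p/5}$. As
$a^2-2b^2$ is a nonzero integer,
$|a-\sqrt2\,b|\ge1/(a+\sqrt2\,b)\ge1/(\sqrt2\,m)$. Hence
\[
 |ap-bq|\ \ge\ p\,|a-\sqrt2\,b|-b\ \ge\ \frac{p}{\sqrt2\,m}-\frac{p}{5m}
 \ \ge\ \frac{p}{2m}. \qedhere
\]
\end{proof}

\section{The Lower Bound}

Fix $\beta\in\F\setminus\{0,\dots,n^4\}$ and let
\[
 F=\hard .
\]

\begin{theorem}[Main]\label{thm:main}
Let $n,\Delta$ be positive integers with $\Delta\le\frac14\log\log\log n$. Every
multilinear \lbIPS\ refutation of $F=0$ of product-depth at most $\Delta$ has size at
least $n^{(\log n)^{\exp(-O(\Delta))}}$.
\end{theorem}

Let $f$ be the multilinear polynomial that agrees with $1/F$ on the Boolean cube. As
in \cite{FSTW21,GHT22}, it suffices to prove a circuit lower bound for $f$.

\begin{theorem}\label{thm:circuit}
Let $n,\Delta$ be as in Theorem~\ref{thm:main}. Every circuit of product-depth at most
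$\Delta$ computing $f$ has size at least $n^{(\log n)^{\exp(-O(\Delta))}}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:circuit}]
Let $C$ be a refutation, with $\bar v=(\bar x,\bar z)$. The polynomial
$C(\bar v,y,\bar0)$ is multilinear and vanishes at $y=0$, so it equals $y\,g(\bar v)$
with $g$ multilinear. At Boolean points all $v_i^2-v_i$ vanish, so $Fg=1$ there. Thus
$g=f$, and substituting $y=1$ and $\bar w=\bar0$ in the refutation gives a circuit
for $f$.
\end{proof}

It remains to prove Theorem~\ref{thm:circuit}.

\subsection{The Inverse of the Subset-Sum Instance}

For a tuple $e=(i,j,k,\ell)\in[n]^4$ let $V(e)=\{i,j,k,\ell\}$, and for
$S\subseteq[n]^4$ let $V(S)=\bigcup_{e\in S}V(e)$. The next formula is
\cite[Proposition B.1]{FSTW21} in the form we need.

\begin{lemma}\label{lem:inverse}
For $0\le r\le n^4$ put $c_r=-r!/\bigl(\beta(\beta-1)\cdots(\beta-r)\bigr)\neq0$. Then
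\[
 f=\sum_{S\subseteq[n]^4}c_{|S|}\,z^S\,x^{V(S)} .
\]
\end{lemma}

\begin{proof}
The right side is multilinear, so we need only check it at a Boolean point. There
$y_e=z_ex^{V(e)}$ is $0$ or $1$, and we have $F=\sum_ey_e-\beta$,
$z^Sx^{V(S)}=y^S$ and $y_ey^S=y^{S\cup\{e\}}$. Therefore
\[
 F\cdot\sum_Sc_{|S|}y^S
 =-\beta c_0+\sum_{S\ne\emptyset}\bigl((|S|-\beta)c_{|S|}+|S|\,c_{|S|-1}\bigr)y^S=1,
\]
because $c_0=-1/\beta$ and $(r-\beta)c_r+rc_{r-1}=0$ for $r\ge1$.
\end{proof}

\subsection{Rank Lower Bound Lemma}

\begin{lemma}\label{lem:full}
Let $p\ge4$ and $n\ge4^p$. Substituting constants and variables $u_\tau$ for the
variables of $f$, one can obtain a polynomial $h$ with $\relrk_\cB(h)=1$.
\end{lemma}

\begin{proof}
Call a nonempty intersection of a short block and a long block a \emph{cell}. The
cells partition $[pq]$ into fewer than $d$ intervals of length at most $p$. Since
$p<q<2p$, each block is a union of at most three cells. There are at most
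$d2^p\le4^p\le n$ binary strings whose domain is a cell, and we identify them with
distinct elements of $[n]$. For a binary string $\tau$ whose domain is a union of
cells, let
\[
 U(\tau)=\{\,\tau|_A : A\text{ is a cell in the domain of }\tau\,\}\subseteq[n].
\]
The set $U(\tau)$ determines $\tau$, including its domain.

For each string $\tau$ on a block we have $1\le|U(\tau)|\le3$. Choose a tuple
$e\in[n]^4$ with $V(e)=U(\tau)$, repeating entries as needed, and rename $z_e$ to
$u_\tau$. Different strings get different tuples. Set all other $z$-variables to $0$
and \emph{set every $x_i$ to $1/2$}. Let $h$ be the resulting polynomial.

A row of $M_\cB(h)$ picks a string on each short block, which amounts to picking one
string $\sigma\in\bits^{pq}$. Likewise a column is a string $\sigma'\in\bits^{pq}$, cut
along the long blocks. Together they specify a monomial $z^S$ with $|S|=d$ and
$V(S)=U(\sigma)\cup U(\sigma')$. By Lemma~\ref{lem:inverse}, $M_\cB(h)=c_d\,G$, where
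\[
 G_{\sigma,\sigma'}=2^{-|U(\sigma)\cup U(\sigma')|}
 =\E_{x\in\bits^n}\bigl[x^{U(\sigma)}\,x^{U(\sigma')}\bigr]
\]
and the expectation is uniform. So $G$ is the Gram matrix of the monomials
$x^{U(\sigma)}$, viewed as real functions on the cube. These multilinear monomials are
distinct, hence linearly independent, and $G$ is positive definite. Its determinant is
a nonzero rational number, so it is nonzero in $\F$. Thus the square matrix $M_\cB(h)$
is invertible.
\end{proof}

\subsection{Rank Upper Bound for Constant-Depth Circuits}

For real $D$ with $1\le D\le p$, put
\[
 \mu_D(g)=\max_{|I|>D}\relrk_I(g).
\]
This measure is subadditive by Lemma~\ref{lem:relrk}(i), vanishes on polynomials of
degree at most one, and does not depend on the constant term of $g$.

\begin{lemma}\label{lem:compose}
Let $T\ge5$ and $D\ge1$ satisfy $TD^2\le p$. If $g$ is a power series with zero constant
term and $\varphi$ is a univariate power series, then
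\[
 \mu_{TD^2}(\varphi(g))\le d^d\cdot\max\{\mu_D(g),\,2^{-pT/4}\}.
\]
\end{lemma}

\begin{proof}
Let $|I|>TD^2$. Expanding the powers of $g$ shows that $\varphi(g)_I$ is a linear
combination of the products $g_{I_1}\cdots g_{I_r}$, one for each partition of $I$ into
nonempty sets. There are at most $d^d$ partitions. We bound the relative rank of each
product by Lemma~\ref{lem:relrk}(ii) and (iii).

If some $|I_j|>D$, that factor contributes at most $\mu_D(g)$ and the others at most $1$.
Otherwise all parts have size at most $D\le\sqrt{p/5}$, and there are more than $TD$ of
them. Each contributes at most $2^{-p/(4D)}$, for a total of at most $2^{-pT/4}$.
\end{proof}

\begin{lemma}\label{lem:circuit}
Let $\Delta\ge1$ and suppose that $T=p^{1/(4^\Delta-1)}$ is at least $5$. If a circuit of
size $s$ and product-depth at most $\Delta$ computes $h$, then
\[
 \relrk_\cB(h)\le(sd^d)^{2\Delta}\,2^{-pT/4}.
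\]
\end{lemma}

\begin{proof}
Put $D_j=T^{2^j-1}$, so that $D_0=1$, $D_{j+1}=TD_j^2$ and $D_{2\Delta}=p$. Put
$K_t=(sd^d)^{2t}\,2^{-pT/4}$. We show by induction on $t\le\Delta$ that every node $g$ of
product-depth at most $t$ satisfies $\mu_{D_{2t}}(g)\le K_t$. Since $|\cB|>p$, the case
$t=\Delta$ gives the lemma. For $t=0$, the node has degree at most one and $\mu_1(g)=0$.

Let $t<\Delta$, and consider a product gate $g_1\cdots g_r$ whose children have
product-depth at most $t$. We claim that
\begin{equation}\label{eq:product}
 \mu_{D_{2t+2}}(g_1\cdots g_r)\le s\,d^{2d}K_t .
\end{equation}
If the constant terms $\gamma_i$ of the $g_i$ are all nonzero, then
\[
 g_1\cdots g_r=\gamma_1\cdots\gamma_r\exp(L),
 \qquad\text{where}\quad
 L=\sum_i\log\Bigl(1+\frac{g_i-\gamma_i}{\gamma_i}\Bigr).
\]
Applying Lemma~\ref{lem:compose} to each of the at most $s$ logarithms gives
$\mu_{D_{2t+1}}(L)\le s\,d^dK_t$. Applying it to the exponential gives \eqref{eq:product}.
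For arbitrary constant terms, the same argument proves the bound for
$\prod_i(g_i+\lambda)$, for all but finitely many $\lambda\in\F$. An upper bound on rank
says that certain minors vanish. These minors are polynomials in $\lambda$ and $\F$ is
infinite, so they vanish at $\lambda=0$ as well. This proves \eqref{eq:product}.

A node of product-depth at most $t+1$ is a linear combination of inputs and at most $s$
such product gates. Its measure $\mu_{D_{2t+2}}$ is therefore at most
$s^2d^{2d}K_t=K_{t+1}$.
\end{proof}

\subsection{Lower Bound for Constant-Depth Circuits}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Suppose that a circuit of size $s$ and product-depth at most $\Delta$ computes $f$. Assume
first that $n\ge n_0$, for a sufficiently large absolute constant $n_0$. Take
$p=\lfloor\frac12\log n\rfloor$ and $T=p^{1/(4^\Delta-1)}$, and let
$\theta=(\log n)^{4^{-\Delta}/4}$. Since $p\ge(\log n)^{3/4}$ and
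$4^\Delta\le\sqrt{\log\log n}$, we have
\[
 T\ge\theta^3\qquad\text{and}\qquad\theta\ge2^{\sqrt{\log\log n}/4}.
\]
So $\theta$ and $T$ grow faster than any power of $\log\log n$, uniformly in $\Delta$,
whereas $\Delta$ and $\log p$ are $O(\log\log n)$. In particular $T\ge5$.

The polynomial $h$ of Lemma~\ref{lem:full} has a circuit of size at most $s$ and
product-depth at most $\Delta$. Lemma~\ref{lem:circuit} now gives
$1\le(sd^d)^{2\Delta}2^{-pT/4}$. As $d\le3p$,
\[
 \log s\ \ge\ p\Bigl(\frac{T}{8\Delta}-3\log(3p)\Bigr)
 \ \ge\ \frac{T}{20\Delta}\log n\ \ge\ \theta^2\log n .
\]
Hence $s\ge n^{\theta^2}\ge n^{(\log n)^{8^{-\Delta}}}$.

For $n<n_0$, note that $f$ depends on every $z$-variable because $c_1\ne0$. So $s\ge n^4$,
and this implies the stated bound once the constant in $O(\Delta)$ is large enough.
\end{proof}

\noindent\textbf{Comment:} Each set $U(\tau)$ attached to a block has at most three
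elements. The proof therefore applies unchanged to
$\sum_{i,j,k\in[n]}z_{ijk}x_ix_jx_k-\beta$ with $\beta\notin\{0,\dots,n^3\}$, a variant
also noted in \cite{GHT22}.

\section{Conclusions and Open Problems}

The hardness of $F$ comes down to one fact: averaging its inverse over the $x$-variables
produces a Gram matrix. Multilinearity makes the inverse unique, and it lets a circuit
compute this average by the single substitution $x_i=1/2$. Our argument does not recover
the extensions in \cite{HLT24,BLRS25,EGLT25}, which suggests two questions.

\begin{enumerate}
\item \textbf{Higher individual degree}: Is there a similarly short proof of the bounds in
\cite{HLT24}? When higher powers are allowed, the refutation is no longer determined by its
Boolean values, and Lemma~\ref{lem:inverse} does not apply.

\item \textbf{Positive characteristic}: Can the results of \cite{BLRS25,EGLT25} be proved in
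this style? One would need replacements for positive definiteness and for the exponential
series.
\end{enumerate}

\end{document}
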